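\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T^\delta}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B_\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\hm}{{\rm hom}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Growth of plant tissues without a priori gradient bounds]{Multiscale analysis of growing plant tissues\\ without a priori gradient bounds}
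\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boudaoud, Kiss and Ptashnyk derived a tissue-scale model of plant growth from a cell-scale model, assuming uniform bounds on the microscopic and macroscopic displacement gradients. We derive the macroscopic equations without these bounds, on any time interval on which the microscopic problem is uniformly coercive. This gives an unconditional result for all times for a clamped planar tissue, and for a time independent of the loads for any Lipschitz domain and any of the boundary conditions. For smooth clamped or free tissues we prove both bounds, uniqueness and an error estimate of the optimal order $\delta^{1/2}$ on the whole lifespan of the regular macroscopic solution. Two examples show that the unrestricted statement is false: with a slip condition the macroscopic solution can blow up in finite time, and under an external traction the limit can depend on how the boundary cuts the cells.
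\end{abstract}

\maketitle

\section{Introduction}

A plant tissue grows because turgor pressure stretches the cell walls, which yield irreversibly once the stress or the strain passes a threshold~\cite{Lockhart}. The shape of an organ thus results from processes on the scale of one cell, and continuum models of morphogenesis should be derived from that scale. The usual framework is morphoelasticity~\cite{Goriely,RHM}, in which the deformation gradient is the product of an elastic part and a growth tensor $F$.

The analysis of such models is difficult because the evolution law for $F$ has no smoothing effect. Existence is known for a regularised model~\cite{DNS}, in one dimension~\cite{BD}, and for short times in H\"older spaces~\cite{ABD}. Models coupling elasticity to the chemistry of the cell wall were homogenized in~\cite{Pt,PS}; there the internal variables change the elasticity tensor but not the strain. For linear elasticity in perforated domains with given coefficients, error estimates and large-scale gradient bounds can be found in~\cite{OSY,Russell,WXZ}.

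The closest work is that of Boudaoud, Kiss and Ptashnyk~\cite{BKP}, who introduced the model studied here; we follow the numbering of the arXiv version. Let $\delta$ be the size of a cell, $u^\delta$ the displacement, $\T$ the unfolding operator and $Y_w$ the wall part of the unit cell. Their main result, \cite[Theorem~3.1]{BKP}, states that a subsequence of microscopic solutions converges to a solution $(u,F)$ of a macroscopic problem provided that
\begin{equation}\label{H1}\tag{H1}
\sup_\delta\|\T(\nabla u^\delta)\|_{L^\infty((0,T)\times\Omega;L^2(Y_w))}<\infty ,
\end{equation}
and that the limit is unique provided that also
\begin{equation}\label{H2}\tag{H2}
\nabla u\in L^\infty((0,T)\times\Omega).
\end{equation}
Both bounds are left open there. They cannot be expected at re-entrant corners or where the boundary condition changes type~\cite{Grisvard}. The proof also uses, throughout, a Korn inequality for $\sym(\nabla v\,F^{-1})$ with a constant independent of $\delta$. Such inequalities can fail for discontinuous $F$~\cite{NP,Pompe}, and \cite[Lemma~2.3]{BKP} does not hold in the generality stated (Remark~\ref{rem:korn}). We denote by $T_K$ the time up to which this inequality holds along the microscopic solutions.

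Our main result, Theorem~\ref{th:main}, removes \eqref{H1} on the whole interval $[0,T_K)$ and gives strong convergence of the growth tensors and of the unfolded gradients. By Theorem~\ref{th:micro}, $T_K$ is always bounded below independently of the loads, and $T_K=\infty$ for a clamped planar tissue. For uniqueness, \eqref{H2} can be weakened to $\nabla u\in L^1(0,T;{\rm BMO})$ (Theorem~\ref{th:unique}). For a clamped or free $C^{1,\gamma}$ domain with a H\"older continuous pressure gradient, Theorem~\ref{th:smooth} proves \eqref{H1}, \eqref{H2}, uniqueness and the rate $\delta^{\min(\gamma,1/2)}$ up to the maximal time $T^*$ of the regular macroscopic solution. If part of the boundary is clamped, the two bounds hold exactly for $T<T^*$, and if $T^*$ is finite the convergence of subsequences persists strictly beyond it.

One would like the conclusion of \cite[Theorem~3.1]{BKP} to hold for all times and all data. We show that it does not. With a slip condition the macroscopic problem may have no solution beyond a finite time. With an external traction, the area factor in the boundary condition is set by a boundary layer, and different subsequences may have different limits even when \eqref{H1} and \eqref{H2} hold.

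The main theorem rests on the fact that oscillations of $\nabla u^\delta$ are controlled \emph{locally} by those of $F^\delta$. The defect of strong convergence therefore satisfies a Gronwall inequality at almost every point $x$ separately, and it suffices that $\nabla u(\cdot,x)$ be square integrable in time. Propagating compactness through a defect measure is an idea from the theory of viscoelastic fluids~\cite{LM,Masmoudi}. We also use Yudovich's uniqueness argument~\cite{Yudovich}, flux correctors~\cite{JKO} and the compactness method of Avellaneda and Lin~\cite{AL}.

Section~\ref{sec:micro} contains the microscopic model and its well-posedness. The macroscopic equations are derived in Section~\ref{sec:macro}, and smooth domains are treated in Section~\ref{sec:smooth}. Section~\ref{sec:examples} gives the examples. We end with conclusions and an appendix on unfolding.

\section{Microscopic model for plant tissue growth}\label{sec:micro}

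\subsection{Formulation of the model}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, $\varrho(x)=\dist(x,\partial\Omega)$ and $\Omega_s=\{x\in\Omega:\varrho(x)>s\}$. The unit cell $Y$ is the open parallelepiped spanned by a basis $b_1,\dots,b_d$ of a lattice $\Xi$. The cell interior $Y_c\Subset Y$ is a finite union of Lipschitz domains with disjoint closures, $\Gamma=\partial Y_c$, the wall $Y_w=Y\setminus\overline Y_c$ is connected, and $\theta=|Y_w|/|Y|\in(0,1)$. For a fixed $\kappa>0$ let $\Xi_\delta$ consist of those $\xi\in\Xi$ with $\delta(\overline Y+\xi)\subset\overline\Omega$ and $\dist(\delta(\overline Y_c+\xi),\partial\Omega)\ge\kappa\delta$. Set
$$
\Omega^\delta_c=\bigcup_{\xi\in\Xi_\delta}\delta(\overline Y_c+\xi),\qquad \Omega^\delta=\Omega\setminus\Omega_c^\delta,\qquad \Gamma^\delta=\partial\Omega_c^\delta .
$$
A \emph{cell} is a nonempty set $Q=\delta(Y+\xi)\cap\Omega$, and $Q_w=\delta(Y_w+\xi)\cap\Omega$. It is \emph{perforated} if $\xi\in\Xi_\delta$. The other cells form a set $\Lambda_\delta\subset\{\varrho\le C\delta\}$. The normal $N$ points out of $\Omega^\delta$, or out of $Y_w$.

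For matrices $A$ and $F$ with $\det F>0$ write
$$
\ve(A,F)=\sym((I+A)F^{-1})-I,\qquad e_F(v)=\sym(\nabla v\,F^{-1}),\qquad \cof F=(\det F)F^{-T}.
$$
With the stress $\sigma^\delta=\E(x,x/\delta)\ve(\nabla u^\delta,F^\delta)$ and the pressure $P^\delta=P_1(t,x)+\delta P_2(t,x,x/\delta)$, the model of~\cite{BKP} is
\begin{equation}\label{strong}
\begin{aligned}
\dv(\sigma^\delta\cof F^\delta)&=0&&\text{in }\Omega^\delta,\\
\sigma^\delta\cof F^\delta N&=-P^\delta\cof F^\delta N&&\text{on }\Gamma^\delta,\\
\sigma^\delta\cof F^\delta N&=|\cof F^\delta N|\,f&&\text{on }\Gamma_N=\partial\Omega\setminus\Gamma_D ,
\end{aligned}
\end{equation}
with $u^\delta=0$, or $u^\delta\cdot N=0$ and no tangential traction, on $\Gamma_D$. The growth tensor is constant on each cell and satisfies
\begin{equation}\label{growth}
\partial_tF^\delta=g(S^\delta)F^\delta,\quad F^\delta(0)=I,\qquad S^\delta|_Q=\fint_{Q_w}\mathbb M(x,x/\delta)\,\ve(\nabla u^\delta,F^\delta)\,dx .
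\end{equation}
Here $\mathbb M=\E$ for stress based growth and $\mathbb M$ is the identity for strain based growth. The matrix $g(S)$ is $\eta[S-\tau]_+$ with each entry truncated to $[-M,M]$, where $\eta,M>0$, $\tau$ is a symmetric matrix, and $[\,\cdot\,]_+$ is the projection onto the positive semidefinite matrices. Thus $g$ is bounded and Lipschitz continuous. Throughout we make the assumptions of \cite[Assumption~2.1]{BKP}.

\begin{assumption}\label{as:data}
For some $\gamma\in(0,1)$, the tensor $\E\in C^\gamma(\overline\Omega;L^\infty_{\rm per}(Y))$ has the minor and major symmetries and is uniformly positive definite on symmetric matrices. For every $T$ we have $f\in C^\gamma([0,T]\times\partial\Omega)$, $P_1\in C^\gamma([0,T];C^1(\overline\Omega))$ and $P_2\in C^\gamma([0,T]\times\overline\Omega\times\Gamma)$, extended periodically in $y$.
\end{assumption}

The conditions on $\Gamma_D$ are encoded in a closed space $V$ with $H^1_0(\Omega)^d\subset V\subset H^1(\Omega)^d$ that contains no nonzero infinitesimal rigid displacement. Rigid displacements allowed by the boundary condition are removed by setting the corresponding components of $\int_{\partial\Omega}v$ and $\int_\Omega\skw\nabla v$ to zero. (In~\cite{BKP} translations are fixed by the mean over $\Omega^\delta$; for balanced loads this only adds a constant to $u^\delta$.) The tissue is \emph{clamped} if $V=H^1_0(\Omega)^d$.

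We extend $u^\delta$ harmonically into the holes. Any $v\in H^1(\Omega)^d$ that is harmonic in the holes satisfies, on each perforated cell,
\begin{equation}\label{ext}
\|\nabla v\|_{L^2(Q)}\le C\|\nabla v\|_{L^2(Q_w)},\qquad \|v\|_{L^2(Q)}\le C\big(\|v\|_{L^2(Q_w)}+\delta\|\nabla v\|_{L^2(Q_w)}\big).
\end{equation}
Define the flux
$$
q(t,x,y,A,F)=\begin{cases}[\E(x,y)\ve(A,F)]\cof F,&y\in Y_w,\\ -P_1(t,x)\cof F,&y\in Y_c,\end{cases}
$$
and let $q^\delta(A,F)$ be the first expression, with $y=x/\delta$, in $\Omega^\delta$ and the second in $\Omega_c^\delta$. Since $F^\delta$ is constant in each hole, the divergence theorem in the holes turns the weak form of \eqref{strong} into
\begin{equation}\label{weak}
\int_\Omega q^\delta(\nabla u^\delta,F^\delta):\nabla\varphi=\ell^\delta(F^\delta;\varphi)+\int_{\Gamma_N}|\cof F^\delta N|\,f\cdot\varphi\qquad\text{for all }\varphi\in V,
\end{equation}
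where
$$
\ell^\delta(F;\varphi)=\int_{\Omega^\delta_c}\cof F\,\nabla P_1\cdot\varphi-\delta\int_{\Gamma^\delta}P_2(t,x,x/\delta)\cof F\,N\cdot\varphi .
$$
Identity \eqref{weak} depends only on $\varphi|_{\Omega^\delta}$. For bounded $F$, the trace inequality on each cell gives $|\ell^\delta(F;\varphi)|\le C(\|\varphi\|_{L^2}+\delta\|\nabla\varphi\|_{L^2})$. A \emph{weak solution} consists of $u^\delta\in L^1(0,T;V)$, harmonic in the holes, and $F^\delta$, cellwise constant and Lipschitz in time, satisfying \eqref{growth} and \eqref{weak} for almost every $t$.

The bilinear form of \eqref{weak} is
$$
\B(F;v,\varphi)=\int_{\Omega^\delta}\det F\;\E(x,x/\delta)e_F(v):e_F(\varphi).
$$
Since $\|g\|\le dM$ in the operator norm, every solution satisfies
\begin{equation}\label{lip}
\|F^\delta(t)^{\pm1}-F^\delta(s)^{\pm1}\|\le|e^{dMt}-e^{dMs}| .
\end{equation}
On a bounded time interval all growth tensors therefore take values in a compact set $\K\subset{\rm GL}^+(d)$. Constants may depend on the data and on $\K$, but never on $\delta$. For a smooth scalar function $\zeta$, expanding the products and using the symmetry of $\E$ gives
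\begin{equation}\label{cacc}
\B(F;\zeta v,\zeta v)\le\B(F;v,\zeta^2v)+C\int_{\Omega^\delta}|v|^2|\nabla\zeta|^2 .
\end{equation}

\subsection{Well-posedness and the Korn inequality}

The form $\B$ is coercive precisely when, for some $K$,
\begin{equation}\label{korn}
\|v\|_{H^1(\Omega^\delta)}\le K\|e_F(v)\|_{L^2(\Omega^\delta)}\qquad\text{for all }v\in V.
\end{equation}
If $F$ satisfies \eqref{korn} and $\|\tilde F^{-1}-F^{-1}\|_{L^\infty}\le1/(2K)$, then $\tilde F$ satisfies it with constant $2K$.

\begin{definition}
$T_K\in[0,\infty]$ is the supremum of those $T$ for which there is a $K$ such that, for all small $\delta$, a weak solution exists on $[0,T]$ and $F^\delta(t)$ satisfies \eqref{korn} for all $t\le T$.
\end{definition}

For constant $F$ we have $e_F(v)=F^{-T}\sym\nabla(F^Tv)\,F^{-1}$. The classical Korn inequalities~\cite{OSY} therefore hold for $e_F$, uniformly in $F\in\K$, with the maps $WFx+c$, $W$ skew, in place of the rigid displacements.

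\begin{lemma}\label{lem:korn}
{\rm(i)} For $F\in\K$ and $v\in H^1(Y_w)^d$ there is an extension $\tilde v\in H^1(Y)^d$ with $\|e_F(\tilde v)\|_{L^2(Y)}\le C\|e_F(v)\|_{L^2(Y_w)}$.

{\rm(ii)} Let the tissue be clamped and let $F$ be cellwise constant with values in $\K$. If $d=3$, assume also that $Fz\cdot z\ge c_0|z|^2$ for all $z$, with $c_0>0$. Then \eqref{korn} holds with a constant independent of $\delta$ and $F$.
\end{lemma}

\begin{proof}
(i) Choose a skew $W$ with $\|\nabla v-WF\|_{L^2(Y_w)}\le C\|e_F(v)\|_{L^2(Y_w)}$, extend $v-WFy$ harmonically, and add back $WFy$.

(ii) The quadratic form $\nu(A)=\frac12[(\tr A)^2-\tr A^2]$ satisfies $\int_\Omega\nu(\nabla v)=0$ for $v\in H^1_0(\Omega)^d$. Write $A=(S+W)F$ with $S$ symmetric and $W$ skew. If $d=2$, then $\nu(WF)=\frac12|W|^2\det F$. If $d=3$ and $\omega$ is the axial vector of $W$, then
$$
\nu(WF)=\tr(\cof W\cof F)=(\det F)\,\omega\cdot F^{-1}\omega\ge c|W|^2 .
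$$
In both cases $\nu(A)\ge c|W|^2-C|S||W|-C|S|^2$, and hence $\nu(A)\ge c|A|^2-C|S|^2$ with new constants. Integration gives $\|\nabla v\|_{L^2(\Omega)}\le C\|e_F(v)\|_{L^2(\Omega)}$. We apply this and the Poincar\'e inequality after modifying $v$ in each hole as in (i).
\end{proof}

For symmetric positive definite $F$ and no holes, part (ii) is due to Pompe~\cite{Pompe}.

\begin{remark}\label{rem:korn}
Let $\Omega=(0,1)^2$ with the slip condition on $\{x_2=0\}$. The constant matrix $F=\left(\begin{smallmatrix}0&-1\\1&2\end{smallmatrix}\right)$ has both eigenvalues equal to $1$. The field $v=(x_1+2x_2-c,\,x_2)$ is admissible for a suitable $c$, and $e_F(v)=0$. Hence the conditions on the determinant and the eigenvalues in \cite[Lemma~2.3]{BKP} do not imply \eqref{korn}.
\end{remark}

\begin{theorem}\label{th:micro}
We have $T_K\ge c/M$, where $c>0$ depends only on $\Omega$, $V$, $Y$ and $Y_c$. For a clamped tissue, $T_K=\infty$ if $d=2$ and $T_K\ge\pi/(4M)$ if $d=3$. For $T<T_K$ and small $\delta$ the weak solution on $[0,T]$ is unique, and
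\begin{equation}\label{apriori}
\|u^\delta(t)\|_{H^1(\Omega)}\le C,\qquad\|u^\delta(t)-u^\delta(s)\|_{H^1(\Omega)}\le C|t-s|^\gamma .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\delta$. The cellwise constant fields with positive determinant that satisfy \eqref{korn} for some $K$ form an open subset $\mathcal O$ of a finite-dimensional space. On $\mathcal O$, the Lax--Milgram theorem solves \eqref{weak}, and the solution is continuous in $t$ and locally Lipschitz in $F^\delta$. So \eqref{growth} is an ordinary differential equation with a unique maximal solution in $\mathcal O$. By \eqref{lip}, this solution can be continued as long as its Korn constant stays bounded, and any weak solution coincides with it on that interval.

By Lemma~\ref{lem:korn}(i) and the Korn inequality in $V$, the field $F=I$ satisfies \eqref{korn} with a constant $K_0$ independent of $\delta$. Hence $F^\delta(t)$ satisfies it with constant $2K_0$ while $e^{dMt}-1\le1/(2K_0)$. This gives $T_K\ge c/M$.

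For a clamped tissue with $d=2$, Lemma~\ref{lem:korn}(ii) applies at all times. Let $d=3$, $|z|=1$ and $n=F^\delta z/|F^\delta z|$. Then $\partial_tn=(I-n\otimes n)Gn$, where $G=g(S^\delta)$ is symmetric with diagonal entries in $[0,M]$. Therefore
$$
|\partial_tn|\le\tfrac12\big(\lambda_{\max}(G)-\lambda_{\min}(G)\big)\le2^{-1/2}\big|G-\tfrac M2I\big|\le 2M .
$$
The angle between $F^\delta(t)z$ and $z$ is at most $2Mt$, so Lemma~\ref{lem:korn}(ii) applies on $[0,T]$ whenever $2MT<\pi/2$.

Testing \eqref{weak} with $u^\delta$ gives the first estimate in \eqref{apriori}. For the second, test the difference of the equations at times $t$ and $s$ with $u^\delta(t)-u^\delta(s)$, and use \eqref{lip} and Assumption~\ref{as:data}.
\end{proof}

\section{Derivation of macroscopic equations}\label{sec:macro}

\subsection{The unit cell problem}

Given $(t,x,A,F)$, let $\chi=\chi(t,x,\cdot,A,F)\in H^1_{\rm per}(Y)^d$ have mean zero, be harmonic in $Y_c$, and solve
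\begin{equation}\label{cell}
\int_Yq(t,x,y,A+\nabla_y\chi,F):\nabla_y\psi\,dy=0\qquad\text{for all }\psi\in H^1_{\rm per}(Y)^d .
\end{equation}
Lemma~\ref{lem:korn}(i), applied to $Ay+\psi$, and the Korn inequality for periodic fields give
\begin{equation}\label{cellkorn}
|\sym(AF^{-1})|^2+\|\nabla\psi\|^2_{L^2(Y_w)}\le C\|\sym((A+\nabla\psi)F^{-1})\|_{L^2(Y_w)}^2 .
\end{equation}
Hence \eqref{cell} is uniquely solvable and $\|\chi\|_{H^1(Y)}\le C(1+|A|)$. Set
$$
q_\hm(t,x,A,F)=\fint_Yq(t,x,y,A+\nabla_y\chi,F)\,dy,\quad S_\hm(t,x,A,F)=\fint_{Y_w}\mathbb M\,\ve(A+\nabla_y\chi,F)\,dy .
$$
We usually omit $t$ and $x$. Marking the values at $(t',x',A',F')$ by a prime and subtracting the two cell problems, we obtain
\begin{multline}\label{celllip}
\|\chi-\chi'\|_{H^1(Y)}+|q_\hm-q_\hm'|+|S_\hm-S_\hm'|\\ \le C|A-A'|+C(1+|A|)\big(|F-F'|+|x-x'|^\gamma+|t-t'|^\gamma\big).
\end{multline}
By linearity,
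$$
q_\hm=\big(\sigma_\hm-(1-\theta)P_1I\big)\cof F,\qquad\sigma_\hm=\E_\hm(x,F)\ve(A,F)+K_\hm(x,F)P_1,
$$
where $\sigma_\hm/\theta$ is the mean stress in $Y_w$ and $\E_\hm$, $K_\hm$ are the effective tensors of~\cite{BKP}. The tensor $\E_\hm$ has the usual symmetries and is uniformly positive definite by \eqref{cellkorn}.

Put $P_\hm=(1-\theta)\nabla P_1-|Y|^{-1}\int_\Gamma P_2N$. The macroscopic problem with area factor $a\in L^\infty((0,T)\times\Gamma_N)$ is
\begin{gather}
\int_\Omega q_\hm(\nabla u,F):\nabla\varphi=\int_\Omega\cof F\,P_\hm\cdot\varphi+\int_{\Gamma_N}a\,f\cdot\varphi\qquad\text{for all }\varphi\in V,\label{macro1}\\
\partial_tF=g\big(S_\hm(\nabla u,F)\big)F,\qquad F(0)=I.\label{macro2}
\end{gather}
A \emph{weak solution} has $u\in L^1(0,T;V)$ and $F,\partial_tF\in L^\infty((0,T)\times\Omega)$. If $f=0$ or the tissue is clamped, $a$ plays no role and this is exactly the weak form obtained in the proof of \cite[Theorem~3.1]{BKP}. Otherwise that paper has $a=|\cof FN|$, which is false in general by Proposition~\ref{pr:traction}. The macroscopic Korn inequality is
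\begin{equation}\label{mkorn}
\|v\|_{H^1(\Omega)}\le K\|e_F(v)\|_{L^2(\Omega)}\qquad\text{for all }v\in V .
\end{equation}
Like \eqref{korn}, it is stable under small $L^\infty$ perturbations of $F$. With any pair $(u,F)$ we associate
$$
u_1(x,y)=\chi(t,x,y,\nabla u(x),F(x)),\qquad U=\nabla u+\nabla_yu_1,\qquad h=1+|\nabla u| .
$$

To compare the loads, let $\omega_\delta$ be $\delta^\gamma$ plus the largest oscillation of $\nabla P_1$ on a cell. If $F^\delta$ is cellwise constant and $F$ is measurable, both with values in $\K$, then
\begin{equation}\label{load}
\Big|\ell^\delta(F^\delta;\varphi)-\int_\Omega\cof F\,P_\hm\cdot\varphi\Big|\le C\sum_Q\big\||F^\delta-F|+\omega_\delta+1_{\Lambda_\delta}\big\|_{L^2(Q)}\|\varphi\|_{H^1(Q)} .
\end{equation}
It suffices to check this for $F=F^\delta$ on a perforated cell. There, replacing $\varphi$ by its mean $\varphi_Q$ changes either term by at most $C\delta|Q|^{1/2}\|\nabla\varphi\|_{L^2(Q)}$, and the resulting terms differ by at most $C\omega_\delta|Q||\varphi_Q|$.

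\subsection{Rigorous derivation without gradient bounds}

In the next lemma the time is fixed, and $F$ need not be a limit of $F^\delta$.

\begin{lemma}\label{lem:local}
Along a sequence $\delta\to0$, let $F^\delta$ be cellwise constant with values in $\K$ and satisfy \eqref{korn} with a fixed $K$, and let the solutions $u^\delta$ of \eqref{weak} converge weakly to $u$ in $V$. Let $F:\Omega\to\K$ be measurable, and suppose that $|F^\delta-F|^2\rightharpoonup m$ weakly-$*$ in $L^\infty(\Omega)$. Then, for $\zeta\in C_c^\infty(\Omega)$ and for $\zeta\equiv1$,
$$
\limsup_{\delta\to0}\int_{\Omega\times Y_w}\zeta^2|\T(\nabla u^\delta)-U|^2\le C\int_\Omega\zeta^2h^2m ,
$$
where $C$ does not depend on $\zeta$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $X^2$ and pass to a subsequence along which it is a limit. Since $\|u_1(x,\cdot)\|_{H^1(Y)}\le Ch(x)$, property (U3) of the appendix gives $z^\delta\in V$ with $z^\delta\rightharpoonup u$ in $V$, $z^\delta=u$ on $\Lambda_\delta$, and $\T(\nabla z^\delta)\to U$ in $L^2(\Omega\times Y)$.

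Let $w^\delta\in V$ be equal to $u^\delta-z^\delta$ in $\Omega^\delta$ and harmonic in the holes. By \eqref{ext}, $w^\delta\to0$ weakly in $H^1(\Omega)$, hence strongly in $L^2(\Omega)$ and in $L^2(\partial\Omega)$. By (U2) we may assume that $\T(\nabla w^\delta)\rightharpoonup\nabla_yw_1$ with $w_1\in L^2(\Omega;H^1_{\rm per}(Y))^d$. Moreover $\|\zeta\T(\nabla w^\delta)\|_{L^2(\Omega\times Y_w)}\to X$, and by \eqref{ext} the norm over $\Omega\times Y$ is at most $CX+o(1)$.

Test \eqref{weak} with $\zeta^2w^\delta\in V$. The right-hand side tends to zero, and so do all terms containing $w^\delta\otimes\nabla\zeta$. Since $\|h\|_{L^2(\Lambda_\delta)}\to0$, unfolding gives
\begin{align*}
\B(F^\delta;w^\delta,\zeta^2w^\delta)&=-\int_\Omega\zeta^2q^\delta(\nabla z^\delta,F^\delta):\nabla w^\delta+o(1)\\
&=-\frac1{|Y|}\int_{\Omega\times Y}\zeta^2\,q(t,x,y,U,F^\delta(x)):\T(\nabla w^\delta)+o(1).
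\end{align*}
With $F$ in place of $F^\delta$, the last integral converges to $\int\zeta^2q(t,x,y,U,F):\nabla_yw_1$, which vanishes by \eqref{cell}. In addition,
$$
\|q(t,x,\cdot,U,F^\delta)-q(t,x,\cdot,U,F)\|_{L^2(Y)}\le Ch(x)|F^\delta(x)-F(x)| .
$$
As $\zeta^2h^2\in L^1(\Omega)$, the Cauchy--Schwarz inequality yields
$$
\limsup_{\delta\to0}\B(F^\delta;w^\delta,\zeta^2w^\delta)\le CX\Big(\int_\Omega\zeta^2h^2m\Big)^{1/2}.
$$
By \eqref{cacc}, and \eqref{korn} applied to $\zeta w^\delta$, the left-hand side is at least $cX^2$.
\end{proof}

\begin{theorem}\label{th:main}
Let Assumption~\ref{as:data} hold and let $T<T_K$; in particular, $T$ is arbitrary for a clamped planar tissue. For either growth law, every sequence $\delta\to0$ has a subsequence along which
\begin{align*}
u^\delta(t)&\rightharpoonup u(t)&&\text{weakly in $V$, for every }t\in[0,T],\\
F^\delta&\to F&&\text{in }C([0,T];L^p(\Omega))\text{, for every }p<\infty,\\
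\T(\nabla u^\delta)&\to\nabla u+\nabla_yu_1&&\text{in }C([0,T];L^2(\Omega\times Y_w)),\\
|\cof F^\delta(t)N|&\rightharpoonup a(t)&&\text{weakly-$*$ in $L^\infty(\Gamma_N)$, for every }t\in[0,T].
\end{align*}
The limit is a weak solution of \eqref{macro1}, \eqref{macro2}, $u\in C^\gamma([0,T];V)$, and $F(t)$ satisfies \eqref{mkorn} uniformly in $t$.
\end{theorem}

\begin{proof}
\emph{Step 1: the candidate for $F$.} By \eqref{apriori}, \eqref{lip} and a diagonal argument, the first and last convergences hold along a subsequence, and $u\in C^\gamma([0,T];V)$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_0^Th(t,x)^2\,dt<\infty\qquad\text{for almost every }x\in\Omega .
\end{equation}
For such $x$ we \emph{define} $F(\cdot,x)$ as the solution of the ordinary differential equation \eqref{macro2}. It exists and is unique because, by \eqref{celllip}, the right-hand side is locally Lipschitz in $F$ with the integrable constant $Ch(\cdot,x)$. It depends continuously on $x$ and on $\nabla u(\cdot,x)\in L^1(0,T)$, so $F$ is measurable, and it satisfies \eqref{lip}.

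The functions $|F^\delta-F|^2$ are uniformly bounded and uniformly Lipschitz in time. Along a further subsequence, $|F^\delta(t)-F(t)|^2\rightharpoonup m(t)$ weakly-$*$ for every $t$, where $m$ is bounded and Lipschitz in time.

\emph{Step 2: $m=0$.} Let $G^\delta=g(S^\delta)$ and $G=g(S_\hm(\nabla u,F))$. For $x\notin\Lambda_\delta$, unfolding the average in \eqref{growth} gives
$$
|G^\delta-G|\le C\|\T(\nabla u^\delta)-U\|_{L^2(Y_w)}+Ch\big(|F^\delta-F|+\delta^\gamma\big).
$$
Since $g$ is bounded and $|\Lambda_\delta|\to0$, Lemma~\ref{lem:local} implies, for almost every $s$ and all $\zeta\in C_c^\infty(\Omega)$,
$$
\limsup_{\delta\to0}\int_\Omega\zeta^2|G^\delta(s)-G(s)|^2\le C\int_\Omega\zeta^2h(s)^2m(s).
$$
From $\partial_t(F^\delta-F)=G^\delta(F^\delta-F)+(G^\delta-G)F$ we get, pointwise in $x$,
\begin{equation}\label{FG}
|F^\delta(t)-F(t)|\le C\int_0^t|G^\delta-G|\,ds .
\end{equation}
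We square this, multiply by $\zeta^2$, integrate over $\Omega$ and let $\delta\to0$. The reverse Fatou lemma applies because $g$ is bounded, and gives
$$
\int_\Omega\zeta^2m(t)\,dx\le C\int_\Omega\zeta^2\int_0^th^2m\,ds\,dx .
$$
Here $\zeta$ is arbitrary and $C$ is independent of it. Hence, for almost every $x$,
$$
m(t,x)\le C\int_0^th(s,x)^2\,m(s,x)\,ds ,
$$
first for rational $t$ and then for all $t$. By \eqref{fubini} and Gronwall's lemma at fixed $x$, $m=0$.

\emph{Step 3: the limit equation.} We now have $F^\delta(t)\to F(t)$ in every $L^p(\Omega)$, $p<\infty$. Lemma~\ref{lem:local} with $\zeta\equiv1$ gives $\T(\nabla u^\delta(t))\to U(t)$ in $L^2(\Omega\times Y_w)$. Both convergences are uniform in $t$ by equicontinuity. For fixed $\varphi\in V$, the left-hand side of \eqref{weak} converges to that of \eqref{macro1} by (U1), since $q$ does not depend on $A$ in $Y_c$. The right-hand side converges by \eqref{load}. Finally, $1_{\Omega^\delta}\rightharpoonup\theta$ weakly-$*$, so passing to the limit in \eqref{korn} for fixed $v$ gives \eqref{mkorn}.
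\end{proof}

\begin{remark}
In~\cite{BKP}, problem \eqref{strong} is first rewritten using $\dv\cof F^\delta=0$, an identity which need not hold across the faces of the cells. The rewritten problem has the additional term
$$
\int_\Omega\cof F^\delta:\nabla(P_1\varphi)-\int_{\partial\Omega}P_1\cof F^\delta N\cdot\varphi
$$
on the left of \eqref{weak}. This adds to $q$ a matrix independent of $y$, which does not change \eqref{cell}, and it adds bounded loads. Theorems~\ref{th:micro} and~\ref{th:main} hold for that problem with the same proofs. The limit then contains the same term, with the weak limit of $\cof F^\delta N$ in the boundary integral.
\end{remark}

\begin{theorem}\label{th:unique}
Let $f=0$. Suppose that a weak solution $(u,F)$ of \eqref{macro1}, \eqref{macro2} satisfies \eqref{mkorn} uniformly on $[0,T]$, and that
$$
\Theta(t)=\sup_{p\ge2}\,p^{-1}\|1+|\nabla u(t)|\|_{L^p(\Omega)}\in L^1(0,T),
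$$
as is the case if $\nabla u\in L^1(0,T;{\rm BMO}(\Omega))$. Then it is the only weak solution on $[0,T]$. If $T<T_K$, the whole family $(u^\delta,F^\delta)$ converges to it.
\end{theorem}

\begin{proof}
Let $(u',F')$ be another weak solution, and let $t_0$ be the largest time with $F'=F$ on $[0,t_0]$. If $t_0<T$, then $F'$ satisfies \eqref{mkorn} for a short time after $t_0$, by \eqref{lip}. Testing the difference of the equations with $u-u'$ and using \eqref{celllip} gives
\begin{equation}\label{stab}
\|u-u'\|_{H^1}\le C\|h|F-F'|\|_{L^2}.
\end{equation}
Let $D=\|F-F'\|_{L^2}$. By \eqref{macro2}, \eqref{celllip}, \eqref{stab} and the boundedness of $F-F'$, for every $p>2$,
$$
\dot D\le C\|h|F-F'|\|_{L^2}\le C\|h\|_{L^p}\|F-F'\|_{L^{2p/(p-2)}}\le C\Theta\,p\,D^{1-2/p}.
$$
For small $D>0$ the choice $p=\log(1/D)$ gives $\dot D\le C\Theta D\log(1/D)$. By Osgood's lemma $D=0$ near $t_0$, a contradiction. So $F'=F$ on $[0,T]$, and $u'=u$ by \eqref{stab}. The last claim follows from Theorem~\ref{th:main}.
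\end{proof}

\section{Gradient bounds and error estimates in smooth domains}\label{sec:smooth}

In this section we add a condition on the data, but none on the solutions.

\begin{assumption}\label{as:smooth}
$\partial\Omega$ is of class $C^{1,\gamma}$, $f=0$, and $\nabla P_1(t)$ is bounded in $C^\gamma(\overline\Omega)$ on bounded time intervals. The set $\Gamma_D$ is a union, possibly empty, of connected components of $\partial\Omega$, and the condition on it is $u=0$.
\end{assumption}

If $\Gamma_D\ne\emptyset$, put $V_0=V$. If $\Gamma_D=\emptyset$, put $V_0=H^1(\Omega)^d$, and let $\Pi\varphi$ be the rigid displacement with $\varphi-\Pi\varphi\in V$. It is determined by $\int_{\partial\Omega}\varphi$ and $\int_{\partial\Omega}\varphi\otimes N$, and
\begin{equation}\label{Pi}
|\nabla\Pi\varphi|\le C\|\nabla\varphi\|_{L^1(\Omega)},\qquad\|\Pi\varphi\|_{H^1(\Omega)}\le C\|\varphi\|_{W^{1,1}(\Omega)} .
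\end{equation}
We write $\av v_{x,r}=\big(r^{-d}\int_{B_r(x)\cap\Omega}|v|^2\big)^{1/2}$, and $[\,\cdot\,]_\gamma$ for the H\"older seminorm.

\subsection{Regular solutions of the macroscopic problem}

We use two known results. The first is Pompe's theorem~\cite{Pompe}: if $F$ is continuous on $\overline\Omega$ with positive determinant, and the elements of $V$ vanish on a nonempty open part of $\partial\Omega$, then \eqref{mkorn} holds.

The second is the Schauder estimate for elliptic systems, see~\cite{ADN} and \cite[Chapter~5]{GM}. It applies to \eqref{macro1} because, after freezing the coefficients and substituting $F^Tu$, the system is that of linear elasticity with a clamped or a traction boundary. If $\Gamma_D=\emptyset$, passing from $V$ to $V_0$ adds a traction $c+WN$ with constants $|c|+|W|\le C(1+\|u\|_{H^1})$. In scaled form the estimate reads as follows. If $F\in C^\gamma(\overline\Omega;\K)$ and $u\in V$ solves \eqref{macro1}, then $u\in C^{1,\gamma}(\overline\Omega)$, and for $r\le r_0(\Omega)\le1$ with $r^\gamma[F]_\gamma\le1$,
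\begin{equation}\label{schauder}
\|\nabla u\|_{L^\infty(B_r(x)\cap\Omega)}+r^\gamma[\nabla u]_{\gamma,B_r(x)\cap\Omega}\le C\big(1+\|u\|_{H^1(\Omega)}+\av{\nabla u}_{x,2r}\big).
\end{equation}

A weak solution is called \emph{regular} on $[0,T]$ if $F(t)$ and $\nabla u(t)$ are bounded in $C^\gamma(\overline\Omega)$ and \eqref{mkorn} holds uniformly in $t$.

\begin{lemma}\label{lem:regular}
There is a maximal $T^*\in(0,\infty]$ such that \eqref{macro1}, \eqref{macro2} has a regular solution on $[0,T]$ for every $T<T^*$. It is unique among weak solutions. If $\Gamma_D\neq\emptyset$ and $T^*<\infty$, then $F$ extends continuously to $[0,T^*]\times\overline\Omega$, satisfies \eqref{mkorn} uniformly there, and $\int_0^{T^*}\|\nabla u\|_{L^\infty}\,dt=\infty$.
\end{lemma}

\begin{proof}
Let $F_0\in C^\gamma(\overline\Omega;\K)$ satisfy \eqref{mkorn}. The set of $F\in C([t_0,t_0+s];L^2(\Omega))$ with $\sup_t\|F(t)-F_0\|_{C^\gamma}\le\epsilon$ is a complete metric space. For small $\epsilon$ its elements satisfy \eqref{mkorn}, and by \eqref{schauder} the corresponding solutions $u$ of \eqref{macro1} are bounded in $C^{1,\gamma}$. By \eqref{celllip} and \eqref{stab}, $g(S_\hm(\nabla u,F))F$ is bounded in $C^\gamma$ and is Lipschitz in $F$ for the $L^2$ norm. The map
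$$
F\mapsto F_0+\int_{t_0}^tg(S_\hm(\nabla u,F))F\,dt'
$$
is therefore a contraction of this set for small $s$, with $s$ controlled by $\K$, $[F_0]_\gamma$ and the Korn constant of $F_0$. Together with Theorem~\ref{th:unique}, this gives the maximal solution and its uniqueness.

Let $\Gamma_D\ne\emptyset$ and $T^*<\infty$. By \eqref{lip}, $F(t)$ converges uniformly as $t\to T^*$. Pompe's theorem and the compactness of $[0,T^*]$ give a uniform Korn constant. Hence $\|u\|_{H^1}$ is bounded, and by maximality $[F]_\gamma$ is unbounded. Estimate \eqref{schauder} with $r=r_0(1+[F]_\gamma)^{-1/\gamma}$ gives $[\nabla u]_\gamma\le C(1+\|\nabla u\|_{L^\infty})(1+[F]_\gamma)$. By \eqref{celllip},
$$
[F(t)]_\gamma\le C\int_0^t(1+\|\nabla u\|_{L^\infty})(1+[F]_\gamma)\,ds ,
$$
and Gronwall's lemma gives the last claim.
\end{proof}

\subsection{Two estimates for the microscopic operator}

Near $\partial\Omega$ the tensor $F^\delta$ is in general not close to $F$. The first lemma shows that this does not destroy the Korn inequality.

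\begin{lemma}\label{lem:layer}
Let $F\in C([0,T]\times\overline\Omega;\K)$ satisfy \eqref{mkorn} uniformly in $t$. There is $\epsilon_0>0$ such that for every $R\ge1$ there are $K,\delta_0>0$ with the following property. If $\delta\le\delta_0$, and a cellwise constant field $\tilde F$ with values in $\K$ satisfies $|\tilde F-F(t)|\le\epsilon_0$ in $\Omega_{R\delta}$ for some $t$, then $\tilde F$ satisfies \eqref{korn}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:korn}(i) it suffices to prove \eqref{mkorn} for $\tilde F$.

\emph{The interior.} For small $s$ the domains $\Omega_s$ are uniformly Lipschitz. We apply the second Korn inequality with frozen $F$ to the terms of a fixed fine partition of unity and absorb the errors. For small $\epsilon_0$ and $R\delta$ this gives
\begin{equation}\label{garding}
\|\nabla v\|_{L^2(\Omega_{R\delta})}\le C_1\big(\|e_{\tilde F}(v)\|_{L^2(\Omega)}+\|v\|_{L^2(\Omega)}\big),
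\end{equation}
with $C_1$ independent of $R$ and $\epsilon_0$.

\emph{The layer.} We claim that, for small $\delta$,
\begin{equation}\label{layer}
\|\nabla v\|_{L^2(\Omega)}\le C_R\big(\|\nabla v\|_{L^2(\Omega_{R\delta})}+\|e_{\tilde F}(v)\|_{L^2(\Omega)}\big).
\end{equation}
Cells cut by $\partial\Omega$ may be thin or have cusps, so we add them in an order that keeps the union Lipschitz. Let $x_0\in\partial\Omega$. Change the signs of the $b_j$ so that $b_j\cdot N(x_0)\ge0$; then $N(x_0)\cdot\sum_jb_j\ge c>0$. Use orthogonal coordinates $(x',x_d)$ centred at $x_0$ with last axis along $\sum_jb_j$. Near $x_0$ we have $\Omega=\{x_d<\psi(x')\}$, where the Lipschitz constant of $\psi$ depends only on $Y$. Put
$$
Z=\{|x'|<2R\delta,\ \psi-2\lambda R\delta<x_d<\psi\},\qquad Z_0=Z\cap\{x_d<\psi-\lambda R\delta\},
$$
with $\lambda=\lambda(Y)$ so large that $Z\supset\Omega\cap B_{2R\delta}(x_0)$ and $Z_0\subset\Omega_{R\delta}$.

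List the parallelepipeds $\delta(Y+\xi)$ that meet $Z$ as $Q_1,\dots,Q_n$, $n\le CR^d$, in increasing order of the sum of the lattice coordinates of their centres. The union of the cones $Q_l-\sum_j\R_+b_j$, $l\le i$, has the form $\{x_d<\psi_i(x')\}$, again with a Lipschitz constant depending only on $Y$. Let $Z_i=Z_0\cup(Z\cap\{x_d<\psi_i\})$. Any other parallelepiped in the cone of $Q_i$ that meets $Z$ comes earlier in the list. Hence, up to null sets, $Z_i\setminus Z_{i-1}\subset Q_i$ and $Z_n=Z$. Each $Z_i$ lies between two uniformly Lipschitz graphs whose vertical distance is between $\lambda R\delta$ and $2\lambda R\delta$. After scaling, the $Z_i$ therefore have uniform Korn and extension constants.

Let $\tilde v$ extend $v|_{Z_{i-1}}$ with $\|\nabla\tilde v\|_{L^2(Z_i)}\le C\|\nabla v\|_{L^2(Z_{i-1})}$. The field $v-\tilde v$ vanishes on $Z_0$, and on $Z_i$ outside $Q_i$. The Korn inequality on $Z_i$ for the constant matrix $\tilde F|_{Q_i}$ gives $\|\nabla(v-\tilde v)\|_{L^2(Z_i)}\le C\|e_{\tilde F}(v-\tilde v)\|_{L^2(Z_i)}$. Hence
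$$
\|\nabla v\|_{L^2(Z_i)}\le C\big(\|\nabla v\|_{L^2(Z_{i-1})}+\|e_{\tilde F}(v)\|_{L^2(Z)}\big).
$$
We iterate $n$ times and sum the squares over a maximal $R\delta$-separated set of points $x_0$. This proves \eqref{layer}.

\emph{The lower order term.} If the lemma fails for some $R$, there are $\delta_n\to0$, $t_n\to t$, fields $\tilde F_n$ and $v_n\in V$ with $\|v_n\|_{H^1}=1$, $e_{\tilde F_n}(v_n)\to0$ in $L^2(\Omega)$, and $v_n\rightharpoonup v$. By \eqref{mkorn}, lower semicontinuity and \eqref{garding},
$$
\|v\|_{H^1}\le C\|e_{F(t)}(v)\|_{L^2}\le C\epsilon_0\limsup_n\|\nabla v_n\|_{L^2(\Omega_{R\delta_n})}\le CC_1\epsilon_0\|v\|_{L^2},
$$
with $C$ independent of $R$. For small $\epsilon_0$ this forces $v=0$. Then \eqref{garding} and \eqref{layer} give $v_n\to0$ in $H^1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:step}
For every $K$ there is $C_0$, and for every $\vartheta\in(0,1/8)$ there is then $\epsilon_1>0$, with the following property. Let $\tilde F$ be cellwise constant with values in $\K$ and satisfy \eqref{korn}. Let $w\in V$ be harmonic in the holes, let $H\in L^2(\Omega)$, and suppose that
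\begin{equation}\label{res}
|\B(\tilde F;w,\varphi)|\le\sum_Q\|H\|_{L^2(Q)}\|\varphi\|_{H^1(Q)}
\end{equation}
for all $\varphi\in V_0$. If $x\in\Omega$, $\delta/\epsilon_1\le r\le\epsilon_1$ and $\av{\tilde F-F_0}_{x,r}\le\epsilon_1$ for some $F_0\in\K$, then
$$
\av{\nabla w}_{x,\vartheta r}\le C_0\av{\nabla w}_{x,r}+\epsilon_1^{-1}\av H_{x,r}.
$$
\end{lemma}

\begin{proof}
First note that, for $v\in V_0$ supported in a ball of small radius $r\ge\delta$,
\begin{equation}\label{lockorn}
\|\nabla v\|_{L^2(\Omega^\delta)}\le2K\|e_{\tilde F}(v)\|_{L^2(\Omega^\delta)} .
\end{equation}
If $\Gamma_D=\emptyset$, this follows from \eqref{korn} for $v-\Pi v$, because \eqref{Pi} and \eqref{ext} give $|\nabla\Pi v|\le Cr^{d/2}\|\nabla v\|_{L^2(\Omega^\delta)}$.

Fix $C_0$ and $\vartheta$, and suppose that there is a counterexample for each $\epsilon_1=1/n$. Normalise it so that $\av{\nabla w_n}_{x_n,r_n}=1$. Then $\av{H_n}_{x_n,r_n}\le\vartheta^{-d/2}/n$. Set $v_n(x)=w_n(x_n+r_nx)/r_n$ on $D_n=(\Omega-x_n)/r_n$; the rescaled period $\delta_n/r_n$ tends to zero. Along a subsequence, $x_n\to x_0$, the sets $D_n$ converge locally to $D$, which is $\R^d$ or a half-space, and the rescaled fields $\tilde F_n$ converge in measure on $D\cap B_1$ to a constant $F_0\in\K$.

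If $B_{1/2}$ meets the rescaled $\Gamma_D$, extend $v_n$ by zero; it then vanishes on a fixed fraction of $B_1$. Otherwise subtract a constant and extend $v_n$ by reflection. In both cases we may assume that $v_n\to v$ weakly in $H^1(B_{1/2})$ and strongly in $L^2(B_{1/2})$.

By \eqref{res}, the residual of $v_n$ tends to zero uniformly on admissible test functions that are supported in $B_{1/2}$ and bounded in $H^1$. Inside $D$, the unfolded gradients converge weakly to some $\nabla v+\nabla_yv_1$ by (U2), and the unfolded coefficients converge boundedly in measure. Oscillating test functions show that $v_1$ solves the linear cell problem for $(x_0,F_0)$. The fluxes $[\E e_{\tilde F_n}(v_n)]\cof\tilde F_n$, extended by zero, therefore converge weakly in $L^2(B_{1/2})$ to $1_D[\E_\hm(x_0,F_0)e_{F_0}(v)]\cof F_0$. So $v$ solves a homogeneous elasticity system with constant coefficients in $D\cap B_{1/2}$, with a clamped or a free flat boundary. Consequently $|\nabla v|\le C$ in $D\cap B_{1/4}$.

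Put $c=0$ if $B_{2\vartheta}$ meets the rescaled $\Gamma_D$ for infinitely many $n$, and $c=v(0)$ otherwise. Then $|v-c|\le C\vartheta$ in $D\cap B_{2\vartheta}$. Take $\zeta\in C_c^\infty(B_{2\vartheta})$ with $\zeta=1$ on $B_{3\vartheta/2}$ and $|\nabla\zeta|\le C/\vartheta$. For large $n$ the function $\zeta^2(v_n-c)$ is admissible, and \eqref{cacc}, \eqref{lockorn} and \eqref{ext} give
$$
\limsup_n\int_{D_n\cap B_\vartheta}|\nabla v_n|^2\le C\vartheta^{-2}\int_{D\cap B_{2\vartheta}}|v-c|^2\le C_2\vartheta^d ,
$$
where $C_2$ is independent of $\vartheta$ and $C_0$. This is a contradiction if $C_0^2>C_2$.
\end{proof}

\subsection{Comparison of the microscopic and macroscopic solutions}

\begin{theorem}\label{th:smooth}
Let Assumptions~\ref{as:data} and~\ref{as:smooth} hold, let $(u,F)$ and $T^*$ be as in Lemma~\ref{lem:regular}, and let $0<\beta<\alpha=\min(\gamma,1/2)$. Then $T_K\ge T^*$. For every $T<T^*$ there is a $C$ such that, for small $\delta$, all $t\le T$, almost all $x\in\Omega$ and all cells $Q$,
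\begin{gather}
\|F^\delta-F\|_{L^2(\Omega)}+\|u^\delta-u\|_{L^2(\Omega^\delta)}+\|\T(\nabla u^\delta)-U\|_{L^2(\Omega\times Y_w)}\le C\delta^\alpha,\label{rate}\\
|F^\delta-F|(x)+\|(\T(\nabla u^\delta)-U)(x,\cdot)\|_{L^2(Y_w)}\le C\Big(\frac\delta{\delta+\varrho(x)}\Big)^\beta,\label{pointwise}\\
\int_Q|\nabla u^\delta|^2\le C\delta^d .\label{cellbound}
\end{gather}
In particular \eqref{H1} and \eqref{H2} hold for $T<T^*$. If $\Gamma_D\ne\emptyset$ and $T^*<\infty$, then both fail for $T\ge T^*$, while $T_K>T^*$.
\end{theorem}

\begin{proof}
\emph{Step 1: a two-scale approximation.} Fix $T<T^*$. In this step and the next, $t\le T$ is a time at which the microscopic solution exists and satisfies \eqref{korn} with a given $K$. Constants may depend on $T$ and $K$.

By \eqref{celllip}, $u_1\in C^\gamma(\overline\Omega;H^1_{\rm per}(Y))$. The field $q^0=q(t,x,y,U,F)-q_\hm(\nabla u,F)$ belongs to $C^\gamma(\overline\Omega;L^2(Y))$. In $y$ it has mean zero, and it is divergence free by \eqref{cell}. Solve $\Delta_y\Psi_{ij}=q^0_{ij}$ with periodic conditions and put $\Phi_{ijk}=\partial_{y_k}\Psi_{ij}-\partial_{y_j}\Psi_{ik}$. Then $\Phi\in C^\gamma(\overline\Omega;H^1_{\rm per}(Y))$ is skew in $j,k$, and $\sum_k\partial_{y_k}\Phi_{ijk}=q^0_{ij}$.

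Fix $\zeta_0\in C_c^\infty(\R^d)$ with $\sum_{\xi\in\Xi}\zeta_0(\cdot-\xi)=1$. For $\psi\in C^\gamma(\overline\Omega;H^1_{\rm per}(Y))$ set
$$
I_\delta\psi(x)=\delta\sum_{\xi\in\Xi,\ \delta\xi\in\Omega_{L\delta}}\zeta_0(x/\delta-\xi)\,\psi(\delta\xi,x/\delta),
$$
with $L$ so large that $I_\delta\psi$ has compact support in $\Omega\setminus\overline\Lambda_\delta$. Then $\|I_\delta\psi\|_{L^2}\le C\delta$, and $\fint_Q|\nabla I_\delta\psi|^2\le C$ on every cell. Call a cell \emph{inner} if it meets $\Omega_{L'\delta}$, where $L'$ is so large that such a cell is perforated and no term of the partition of unity is missing on it. For an inner cell and $\bar x\in Q$, subtracting $\psi(\bar x,x/\delta)$ in each term gives
\begin{equation}\label{Idelta}
\fint_Q|\nabla I_\delta\psi(x)-\nabla_y\psi(\bar x,x/\delta)|^2\,dx\le C\delta^{2\gamma}.
\end{equation}

Let $z^\delta=u+I_\delta u_1\in V$ and $p^\delta_{ij}=\sum_k\partial_kI_\delta\Phi_{ijk}$. By skew symmetry, $\int_\Omega p^\delta:\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)^d$. Let $w\in V$ be equal to $u^\delta-z^\delta$ in $\Omega^\delta$ and harmonic in the holes. By \eqref{weak} and \eqref{macro1}, for $\varphi\in V$,
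\begin{align*}
\B(F^\delta;w,\varphi)={}&\ell^\delta(F^\delta;\varphi)-\int_\Omega\cof F\,P_\hm\cdot\varphi\\
&-\int_\Omega\big[q^\delta(\nabla z^\delta,F^\delta)-q_\hm(\nabla u,F)-p^\delta\big]:\nabla\varphi .
\end{align*}
On an inner cell, \eqref{Idelta} shows that both $q^\delta(\nabla z^\delta,F^\delta)$ and $q_\hm+p^\delta$ differ from $q(t,\bar x,x/\delta,U(\bar x,x/\delta),F(\bar x))$ by at most $C(\delta^\gamma+|F^\delta-F|(\bar x))$ in root mean square. On the other cells the bracket is bounded in root mean square. Together with \eqref{load}, where now $\omega_\delta\le C\delta^\gamma$, this gives \eqref{res} for $\varphi\in V$ and $\tilde F=F^\delta$, with $H$ equal to
$$
H_0=C\big(|F^\delta-F|+\delta^\gamma+1_{\{\varrho\le C\delta\}}\big).
$$
Taking $\varphi=w$ yields
\begin{equation}\label{energy}
\|w\|_{H^1(\Omega)}\le C\|H_0\|_{L^2(\Omega)} .
\end{equation}
By \eqref{Pi} and \eqref{energy}, inequality \eqref{res} then holds on all of $V_0$ with $H=H_0+C\|H_0\|_{L^2}$. Finally, let $G^\delta$ and $G$ be as in \eqref{FG}. Using \eqref{Idelta} on the inner cells and the boundedness of $g$ on the others, we have
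\begin{equation}\label{Gdiff}
|G^\delta-G|\le C\Big(\fint_Q|\nabla w|^2\Big)^{1/2}+CH_0\qquad\text{on each cell }Q .
\end{equation}

\emph{Step 2: a weighted Morrey estimate.} Define
$$
\phi(x,r)=\Big(\frac\delta r\Big)^{\alpha-\beta}\Big(\frac\delta{r+\varrho(x)}\Big)^\beta,\qquad\|v\|_*=\sup_{x\in\Omega,\ r\ge\delta}\frac{\av v_{x,r}}{\phi(x,r)} .
$$
Then $\|v\|_{L^2}\le C\delta^\alpha\|v\|_*$ and $\|1\|_*\le C\delta^{-\alpha}$. The quantity $\av{1_{\{\varrho\le C\delta\}}}_{x,r}$ is at most $C(\delta/r)^{1/2}$, and it vanishes unless $\varrho(x)\le r+C\delta$. Therefore
\begin{equation}\label{Hstar}
\|H\|_*\le C\big(1+\|F^\delta-F\|_*\big).
\end{equation}
In Lemma~\ref{lem:step} choose $\vartheta$ with $C_0\vartheta^{\alpha-\beta}\le1/2$, and let $\epsilon_1$ be the corresponding number. Suppose that there are $R\ge\max(1,1/\epsilon_1)$ and $r_1\le\epsilon_1$ such that
\begin{equation}\label{osc}
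\min_{F_0\in\K}\av{F^\delta-F_0}_{x,r}\le\epsilon_1\qquad\text{for }x\in\Omega,\ R\delta\le r\le r_1 .
\end{equation}
Let $X<\infty$ be the supremum of $\av{\nabla w}_{x,r}/\phi(x,r)$ over $x\in\Omega$ and $r\ge R\delta$. For $R\delta\le r\le\vartheta r_1$ we apply Lemma~\ref{lem:step} with radius $r/\vartheta$. Since $\phi(x,r/\vartheta)\le\vartheta^{\alpha-\beta}\phi(x,r)$, the quotient is at most $X/2+C\|H\|_*$. For $r\ge\vartheta r_1$ it is at most $C\delta^{-\alpha}\|\nabla w\|_{L^2}\le C\|H\|_*$, by \eqref{energy}. Hence $X\le C\|H\|_*$. For $\delta\le r\le R\delta$ the quotient is at most $R^{d/2}X$. With \eqref{Gdiff} and \eqref{Hstar}, we conclude that \eqref{osc} implies
\begin{equation}\label{morrey}
\|\nabla w\|_*+\|G^\delta-G\|_*\le C\big(1+\|F^\delta-F\|_*\big),
\end{equation}
where $C$ now depends also on $R$ and $r_1$.

\emph{Step 3: continuation in time.} Call $T\in[0,T^*)$ \emph{good} if $T<T_K$ and $\sup_{t\le T}\|F^\delta(t)-F(t)\|_*$ stays bounded as $\delta\to0$. By Theorem~\ref{th:micro}, $0$ is good. For good $T$ and $t\le T$ we have
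\begin{equation}\label{Fpoint}
|F^\delta-F|(t,x)\le C\phi(x,\delta).
\end{equation}
On a perforated cell this holds because $F^\delta$ is constant and $F$ varies by at most $C\delta^\gamma$. On the other cells $\phi(x,\delta)\ge c$.

Let $t_1$ be the supremum of the good times, and suppose that $t_1<T^*$. For $s\in(0,1)$ and $t\le t_1+s$ put $t'=\min(t,\max(t_1-s,0))$. As long as the microscopic solution exists, \eqref{lip} and the fact that $\max(t_1-s,0)$ is good give
\begin{align}
|F^\delta(t)-F(t')|&\le Cs+C_sR^{-\beta}&&\text{in }\Omega_{R\delta},\label{close1}\\
\av{F^\delta(t)-F(t',x)}_{x,r}&\le Cs+C_s\big((\delta/r)^\alpha+r^\gamma\big)&&\text{for }r\ge\delta,\label{close2}
\end{align}
where $C$ is independent of $s$. Let $\epsilon_0$ be given by Lemma~\ref{lem:layer} for $F$ on $[0,t_1]$. Choose first $s=s_0$ and then $R$ so that the right-hand side of \eqref{close1} is at most $\epsilon_0$. For small $\delta$ the Korn constant of $F^\delta(t)$ is then bounded by some $K$ for $t\le t_1+s_0$. So the solution exists on that interval, and $T_K\ge t_1+s_0$.

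This $K$ determines $\epsilon_1$. Choose $s<\min(s_0,T^*-t_1)$, and then $R$ and $r_1$, so that \eqref{close2} implies \eqref{osc} for $t\le t_1+s$. By \eqref{morrey} and \eqref{FG},
$$
\|F^\delta(t)-F(t)\|_*\le C\int_0^t\big(1+\|F^\delta-F\|_*\big)\qquad\text{for }t\le t_1+s .
$$
By Gronwall's lemma $t_1+s$ is good, a contradiction. Hence $t_1=T^*$. The same argument, with any $T<T^*$ in place of $t_1$, gives \eqref{morrey} on $[0,T]$. Thus $\|F^\delta-F\|_*+\|\nabla w\|_*\le C$ there. Estimates \eqref{rate}--\eqref{cellbound} now follow from \eqref{energy}, \eqref{Fpoint}, \eqref{ext} and the bounds for $I_\delta u_1$.

Finally, let $\Gamma_D\ne\emptyset$ and $T^*<\infty$. By Lemma~\ref{lem:regular}, we may apply Lemma~\ref{lem:layer} on $[0,T^*]$. Then \eqref{close1} with $t_1=T^*$ gives $T_K>T^*$. The same lemma shows that $\nabla u$ is unbounded on $(0,T^*)\times\Omega$, so \eqref{H2} fails for $T\ge T^*$. So does \eqref{H1}: by \eqref{ext} it would bound the means of $\nabla u^\delta$ over the perforated cells, and these converge weakly to $\nabla u$.
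\end{proof}

\section{Case studies: the limits of the macroscopic model}\label{sec:examples}

In this section $d=2$, $Y=(0,1)^2$ and $P_2=0$.

\subsection{Blow-up with a slip condition}

The geometry is that of the simulations in~\cite{BKP}: a rectangle which slides on its base and is otherwise free.

\begin{proposition}\label{pr:blowup}
Let $\Omega=(0,1)^2$, with the slip condition on $\{x_2=0\}$, $f=0$ and strain based growth. There are a constant $\E$, a positive definite $\tau$, constants $\eta,M$, a smooth positive pressure $P_1(t)$ and a time $T_b<\infty$ such that \eqref{macro1}, \eqref{macro2} has no weak solution on $[0,T_b]$. In particular $T_K\le T_b$.
\end{proposition}

\begin{proof}
Let $S_0=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$, and define $\E$ by $\E^{-1}S=\frac12(S_0S+SS_0)$. For a smooth $k:[0,\infty)\to[-1,1]$ and $\epsilon>0$ put
$$
P_1=\frac{\epsilon\theta}{1-\theta}(4-k),\qquad\tau=\epsilon\begin{pmatrix}5&-4\\-4&4\end{pmatrix},\qquad\eta=\frac1\epsilon,\qquad M=6 .
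$$
We look for a solution with $F$ and $\nabla u$ independent of $x$ and with $q_\hm=0$, that is, $\sigma_\hm=(1-\theta)P_1I$. This determines the strain $\bar\ve=\ve(\nabla u,F)$ in terms of $F$, and $|\bar\ve|\le C\epsilon$ for $F\in\K$. Since $\E$ is constant, $S_\hm=\theta^{-1}\E^{-1}\sigma_\hm=\epsilon(4-k)S_0$. Hence
$$
\eta(S_\hm-\tau)=(3-2k)I+\begin{pmatrix}0&k\\k&1\end{pmatrix}=:G_k .
$$
This matrix is positive definite and its entries are bounded by $6$. So \eqref{macro2} becomes $\partial_tF=G_kF$, independently of $\epsilon$.

The dominant eigenvector of $G_{\pm1}$ is $n_\pm=(\pm1,(1+\sqrt5)/2)$, and $e_1\cdot n_+>0$, $n_+\cdot n_->0$. Take $k=1$ for a long time and then $k=-1$ for a long time. The direction of $Fe_1$ approaches first that of $n_+$ and then that of $n_-$, so $F_{11}$ becomes negative. This remains true for a smooth $k$ close in $L^1$ to this step function. Fix such a $k$, let $T_b$ be the first zero of $F_{11}$, and choose $\epsilon$ so that $|\bar\ve|\le1/2$ on $[0,T_b]$.

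Let $W=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $t<T_b$ set
$$
I+\nabla u=(I+\bar\ve+\omega W)F,\qquad\omega=-\bar\ve_{21}-(1+\bar\ve_{22})F_{21}/F_{11}.
$$
Then $\ve(\nabla u,F)=\bar\ve$ and $(\nabla u)_{21}=0$. So $u\in V$ for a suitable additive constant, and $(u,F)$ solves the macroscopic problem on $[0,T_b)$. Since $(WF)_{21}=F_{11}\ne0$, the operator $e_F$ is injective on $V$, and \eqref{mkorn} holds locally uniformly on $[0,T_b)$. By Theorem~\ref{th:unique}, every weak solution coincides with this one. But $F_{21}(T_b)\ne0$ and $|F_{11}(t)|\le C(T_b-t)$, so $|\omega|\ge c/(T_b-t)$ near $T_b$. Hence $u\notin L^1(0,T_b;V)$. The bound on $T_K$ follows from Theorem~\ref{th:main}.
\end{proof}

\subsection{Dependence on the boundary cells under traction}

Let $\Omega=(0,\frac14)\times(0,1)$ and $\Gamma_N=\{x_1=\frac14\}$, with the slip condition on the other three sides. Let $Y_c$ be the disc with centre $(\frac78,\frac12)$ and radius $\frac1{16}$, and let $\kappa=\frac14$. Take stress based growth with
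$$
\E(y)S=S+\lambda(y_1)(\tr S)I,\quad\lambda=1_{(1/2,1)},\quad f=e_1,\quad P_1=0,\quad\tau=0,\quad\eta=M=1 .
$$

\begin{proposition}\label{pr:traction}
Let $0<T<T_K$ and $\delta=1/n$ with $n$ odd. Then \eqref{H1} holds. The solutions converge along $n\equiv1$ and along $n\equiv3\pmod4$ to two different limits, for which $F$ and $\nabla u$ are bounded and independent of $x$. The area factors are $a=1$ and $a=(7-e^{-t})/6$ respectively. At least one of the limits violates $a=|\cof FN|$.
\end{proposition}

\begin{proof}
Suppose that $F^\delta$ is diagonal and depends only on $x_1$. Consider \eqref{weak} in the row $\Sigma=(0,\frac14)\times(0,\delta)$, with slip on its top, bottom and left side. For admissible $v$ we have
\begin{equation}\label{rowkorn}
\|\nabla v\|_{L^2(Q_w)}\le C\|e_{F^\delta}(v)\|_{L^2(Q_w)}
\end{equation}
on each cell of the row, because $v\cdot e_2=0$ on its base and $F_{11}^\delta\ge c$. The row problem thus has a unique solution, and it is symmetric about the midline. Successive reflections give a solution in $\Omega$. Indeed, near a line of reflection the antisymmetric part of a test function contributes nothing, and the symmetric part is admissible in both rows. The resulting $S^\delta$ is diagonal and depends only on $x_1$. This class of growth tensors is therefore invariant under \eqref{growth}, and the unique microscopic solution belongs to it.

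To prove \eqref{H1}, write $u^\delta=\bar u(x_1)e_1+\tilde u$ in $\Sigma$, where $\bar u$ is the mean of $u^\delta\cdot e_1$ in $x_2$. On each vertical segment $\|\tilde u\|_{L^2}\le\delta\|\partial_2u^\delta\|_{L^2}$. Let $\omega=\exp(-\mu|x_1-s|/\delta)$ with $\mu\le1$, and test the row problem with $\varphi=\omega\tilde u+e_1\int_0^{x_1}\omega\bar u'$. Then $\nabla\varphi=\omega\nabla u^\delta+\omega'\tilde u\otimes e_1$, and the load is a bounded multiple of $\int_\Sigma\omega\,\partial_1u^\delta\cdot e_1$. By \eqref{rowkorn} and \eqref{ext},
$$
\int_\Sigma\omega|\nabla u^\delta|^2\le C\int_\Sigma\omega|\nabla u^\delta|+C\mu\int_\Sigma\omega|\nabla u^\delta|^2 .
$$
For small fixed $\mu$ this gives $\int_\Sigma\omega|\nabla u^\delta|^2\le C\delta^2$ for every $s$, which implies \eqref{H1}.

The last column of cells has width $\delta/4$ or $3\delta/4$, and $Q_w=Q$ there. The area factor is the value $a$ of $F^\delta_{22}$ in this column. Let a bar denote the mean in $x_2$. Testing with $\psi(x_1)e_1$ gives $\bar\sigma_{11}=1$ in this column, and the slip condition gives $\bar\ve_{22}=1/a-1$. The constitutive law yields
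$$
\bar\sigma_{22}=\frac\lambda{1+\lambda}+\frac{1+2\lambda}{1+\lambda}\Big(\frac1a-1\Big).
$$
For width $\delta/4$ we get $S^\delta_{22}=1/a-1$, so $a\equiv1$. For width $3\delta/4$ we get $S^\delta_{22}=7/(6a)-1$, so $\dot a=7/6-a$. These are the stated values.

For any limit given by Theorem~\ref{th:main}, $F$ is diagonal and $\nabla u=A(t,x_1)\,e_1\otimes e_1$. Testing \eqref{macro1} with $\psi(x_1)e_1$ gives
$$
(q_\hm)_{11}(A\,e_1\otimes e_1,F)=a(t).
$$
So different area factors give different limits. The left-hand side is affine in $A$ with positive slope, so $A$ is a locally Lipschitz function of $(F,a)$. Uniqueness for \eqref{macro2} then shows that $F$ and $A$ are independent of $x$ and determined by $a$. If $a=|\cof FN|=F_{22}$ held for both limits, their growth tensors would solve the same autonomous equation, and the limits would coincide.
\end{proof}

\subsection{Optimality of the rate}

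\begin{proposition}\label{pr:rate}
There are smooth data satisfying Assumption~\ref{as:smooth}, with $T^*=\infty$, and a sequence $\delta\to0$ such that $\|F^\delta(t)-F(t)\|_{L^2(\Omega)}\ge c\,t\,\delta^{1/2}$ for all small $t$.
\end{proposition}

\begin{proof}
Let $\Omega$ be smooth with $\Omega\cap((\frac14,\frac34)\times(0,1))=(\frac14,\frac12)\times(0,1)$, let $\Gamma_D=\emptyset$, and let $Y_c$ be as above. Take a constant $\E$, stress based growth, $P_1=-1$ and $\tau=-\tau_0I$ with $\tau_0=(1-\theta)/\theta$. The macroscopic solution has $q_\hm=0$, $S_\hm=\tau$ and $F\equiv I$.

For $\delta=1/n$ with $n$ odd, the strip $\Sigma=(\frac12-\frac\delta2,\frac12)\times(0,1)$ consists of half cells with $Q_w=Q$. By \eqref{cellbound}, $S^\delta$ is bounded on $\Sigma$ for $t\le1$. Fix $0\le\psi\in C_c^\infty(0,1)$ with integral $1$. Let $\varphi=(x_1-\frac12+\frac\delta2)\psi(x_2)e_1$ in $\Sigma$ and $\varphi=0$ elsewhere. By \eqref{rate}, $\int_\Omega q^\delta\to0$, and by \eqref{Pi}, $|\nabla\Pi\varphi|\le C\delta$. Testing \eqref{weak} with $\varphi-\Pi\varphi$ therefore gives $\fint_\Sigma\psi\,q^\delta_{11}\to0$, uniformly for $t\le1$. Since $|\cof F^\delta-I|\le Ct$, we obtain $\fint_\Sigma\psi\,(S^\delta_{11}+\tau_0)\ge\tau_0/2$ for small $t$ and $\delta$. On bounded sets of matrices, $\tr g(S)\ge c(S_{11}+\tau_0)$. Hence
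$$
\fint_\Sigma\psi\log\det F^\delta(t)=\int_0^t\fint_\Sigma\psi\tr g(S^\delta)\ge ct .
$$
The claim follows because $|\log\det F^\delta|\le C|F^\delta-I|$ and $|\Sigma|=\delta/2$.
\end{proof}

\section{Conclusions}

The derivation of the tissue-scale model needs no pointwise control of the displacement gradient: uniform coercivity of the microscopic problem is enough. For a clamped planar tissue this gives convergence of subsequences and existence of macroscopic solutions for all times and all loads. In smooth domains the bounds assumed in~\cite{BKP} hold, with an optimal error estimate, for as long as the macroscopic solution is regular. For general boundary conditions a restriction on the time is necessary, and an external traction requires a description of the growth of the outermost cells.

Three questions are not settled here. We do not know whether $T_K=\infty$ for a clamped tissue in three dimensions or for a partly clamped one, whether $T^*$ can be finite when $\Gamma_D\ne\emptyset$, or whether macroscopic solutions are unique outside the class of Theorem~\ref{th:unique}.

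\appendix
\section{The periodic unfolding operator}

For $x$ in a perforated cell $\delta(Y+\xi)$ and $y\in Y$ set $\T(v)(x,y)=v(\delta\xi+\delta y)$, and set $\T(v)=0$ for $x\in\Lambda_\delta$. We use the following facts, see~\cite{CDG}.
\begin{itemize}
\item[(U1)] $\T$ is multiplicative, $\int_{\Omega\times Y}\T(v)=|Y|\int_{\Omega\setminus\Lambda_\delta}v$, and $\T(v)\to v$ in $L^2(\Omega\times Y)$ for $v\in L^2(\Omega)$.
\item[(U2)] If $v^\delta\rightharpoonup v$ in $H^1(\Omega)$, then along a subsequence $\T(\nabla v^\delta)\rightharpoonup\nabla v+\nabla_yv_1$ in $L^2(\Omega\times Y)$ for some $v_1\in L^2(\Omega;H^1_{\rm per}(Y))$.
\item[(U3)] Given $v\in H^1(\Omega)$ and $v_1\in L^2(\Omega;H^1_{\rm per}(Y))$, there are $z^\delta\rightharpoonup v$ in $H^1(\Omega)$, equal to $v$ on $\Lambda_\delta$ and near $\partial\Omega$, with $\T(\nabla z^\delta)\to\nabla v+\nabla_yv_1$ in $L^2(\Omega\times Y)$.
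\end{itemize}
In (U3) one takes $z^\delta=v+\delta v_1(x,x/\delta)$ if $v_1$ is smooth and compactly supported in $x$. The general case follows by density and a diagonal argument.

\end{document}
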